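# Sharp edge bounds for minimally globally rigid and stress-independent graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of edges in a minimally globally $d$-rigid graph on $n$ vertices, for all $d$ and $n$. For $n\ge\binom{d+2}{2}+2$ the unique extremal graph is $K_{d+1,n-d-1}$. We prove the same conclusion for all $d$-stress-independent graphs when $n\ge\frac52(d+1)^3$, and show that a cubic threshold is necessary. We also prove that minimally $\mathcal R_d$-connected graphs are $d$-stress-independent. These results settle conjectures of Garamvölgyi, Jackson and Jordán.

## 1. Introduction

Fix $d\ge1$ and put
$$D=\binom{d+1}{2},\qquad N=\binom{d+2}{2}=D+d+1.$$
Let $\mathcal R_d$ be the generic $d$-dimensional rigidity matroid, with rank function $r$. The words *circuit*, *bridge* and *dependent* refer to this matroid. A graph on $n\ge d+1$ vertices has rank at most $dn-D$, with equality exactly when it is $d$-rigid. Note that
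$$(d+1)(n-d-1)=(dn-D)+(n-N).$$

### Previous results

Garamvölgyi and Jordán [6] proved that a minimally globally $d$-rigid graph on $n\ge d+2$ vertices has at most $(d+1)n-N$ edges, with equality only for $K_{d+2}$. Garamvölgyi [3] proved $|E|\le r(E)+n-d-1$ for the larger class of *$d$-stress-independent* graphs, defined in Section 2. This class also contains the minimally redundantly $d$-rigid graphs and the minimally $(d+1)$-connected graphs [5, Proposition 4.1]. Garamvölgyi, Jackson and Jordán [5] showed that $d$-stress-independent graphs and minimally $\mathcal R_d$-connected graphs are $\mathcal R_{d+1}$-independent, and that both satisfy this bound.

For $n\ge N+1$ the graph $K_{d+1,n-d-1}$ is minimally globally $d$-rigid (see [6]). Conjecture 4.5 of [5] says that its size, $(d+1)(n-d-1)$, is an upper bound for all sufficiently large $d$-stress-independent graphs. This was known for $d\le2$ [5], and for subgraphs of minimally $(d+1)$-connected graphs by results of Mader and of Lou and He (see [5, §6.2]). To my knowledge it was open for every $d\ge3$, even for minimally globally rigid graphs.

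### New results

**Theorem 1.** Let $G=(V,E)$ be a minimally globally $d$-rigid graph on $n\ge d+2$ vertices that is not a circuit.

(a) Every subgraph $H$ of $G$ satisfies $|E(H)|\le r(H)+\max\{0,|V(H)|-N\}$. In particular, $n\ge N+2$ and $|E|\le(d+1)(n-d-1)$.

(b) If $|E|=(d+1)(n-d-1)-g$, then $G$ has at least $n-d-1-2g$ pairwise nonadjacent vertices of degree $d+1$. In particular, $g=0$ only for $K_{d+1,n-d-1}$.

A rigid circuit has $dn-D+1$ edges. Hence, for every $n\ge d+2$, the maximum size of a minimally globally $d$-rigid graph is exactly
$$\max\{dn-D+1,\ (d+1)(n-d-1)\},$$
and the extremal graph is unique for $n\ge N+2$. Part (a) also shows that every proper subgraph on at most $N$ vertices of a minimally globally $d$-rigid graph is $\mathcal R_d$-independent. This proves and strengthens [5, Conjecture 6.3], which excludes $K_{d+2}$ as a proper subgraph.

**Theorem 2.** Every $d$-stress-independent graph $G=(V,E)$ on $n\ge\frac52(d+1)^3$ vertices satisfies
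$$|E|\le r(E)+n-N\le(d+1)(n-d-1).$$
Equality holds in the first inequality if and only if $G=K_{d+1,n-d-1}$.

This proves [5, Conjecture 4.5]. The next theorem proves [3, Conjecture 6.4] and [5, Conjecture 5.1].

**Theorem 3.** If $\{u,v\}$ is $d$-stress-linked in $G$, then it is $d$-stress-linked in some $\mathcal R_d$-component of $G$. Consequently, a graph is $d$-stress-independent whenever all its nontrivial $\mathcal R_d$-components are minimally $\mathcal R_d$-connected.

Thus Theorem 2 applies to minimally $\mathcal R_d$-connected graphs. For these, Jordán conjectured the bound $(d+1)(n-d-1)$ for all $n\ge N+1$ ([9, Conjecture 4.2], as quoted in [5]). The bound therefore holds for large $n$, but part (b) below shows that the conjectured threshold is false.

**Theorem 4.** (a) For $d\ge3$ there is a $d$-stress-independent graph on $n=N\lfloor (N-1)/(2d+3)\rfloor\sim d^3/8$ vertices with more than $(d+1)(n-d-1)$ edges. So the optimal threshold in Theorem 2 is $\Theta(d^3)$.

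(b) For $d\ge6$ there is a minimally $\mathcal R_d$-connected graph on $n=2N-14>N+1$ vertices with $(d+1)(n-d-1)+2d-11$ edges.

The main idea is to attach a subspace of $\mathbb R^V$ to each series class of the rigidity matroid. These subspaces are mutually orthogonal with respect to every stress matrix. In the globally rigid case they give eigenvectors of a single operator with distinct eigenvalues.

## 2. Preliminaries

Fix a set $V$ of $n$ vertices and a generic $p:V\to\mathbb R^d$. We identify maps $V\to\mathbb R^d$ with elements of $(\mathbb R^V)^d$, and extend edge weights by zero when convenient.

For an edge set $F$ and $\omega\in\mathbb R^F$, let $\Omega$ be the symmetric matrix given by $(\Omega q)_u=\sum_{v}\omega_{uv}(q_u-q_v)$. It acts coordinatewise on $(\mathbb R^V)^d$. The rigidity matrix $R_F=R_F(p)$ is given by $(R_Fy)_{uv}=\langle p_u-p_v,y_u-y_v\rangle$. Thus
$$\langle\omega,R_Fy\rangle=\langle\Omega p,y\rangle. \tag{1}$$
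We call $\omega$ a *stress* if $\Omega p=0$. We use the following notation.

- $S(F)$ is the space of stresses, and $k(F)=\dim S(F)=|F|-r(F)$.
- $Z(F)=\ker R_F$.
- $W(F)=\bigcap_{\omega\in S(F)}\ker\Omega\subseteq\mathbb R^V$ is the shared stress kernel, and $s(F)=n-\dim W(F)$.
- $\mathcal A\subseteq W(F)$ is the span of the constant function and the $d$ coordinates of $p$.

Every stress matrix of $F$ has rank at most $s(F)$. If $F$ is dependent, then $s(F)\le|V(F)|-d-1$. The number $s(F)$ does not depend on the generic $p$ [7].

A nonadjacent pair $\{u,v\}$ is *$d$-stress-linked* in $G=(V,E)$ if $r(E+uv)=r(E)$ and $W(E+uv)=W(E)$. Adjacent pairs are always $d$-stress-linked. This is the definition in [3, 5], because $(G,q)$ carries all stresses of $(G,p)$ exactly when $q\in W(E)^d$.

The graph $G$ is *$d$-stress-independent* if no edge $uv$ is $d$-stress-linked in $G-uv$. Equivalently, $W(E-e)\ne W(E)$ for every non-bridge $e$.

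We use three published results.

**(F1)** [2, 7] For $n\ge d+2$ the following are equivalent: $G$ is globally $d$-rigid; $W(E)=\mathcal A$; some stress has $\ker\Omega=\mathcal A$.

**(F2)** [8] A globally $d$-rigid graph on $n\ge d+2$ vertices is $d$-rigid and has no bridges.

**(F3)** [2, Proposition 4.3] No nonzero quadratic form vanishes on all edge vectors $p_u-p_v$ of a generic framework with minimum degree at least $d$.

Circuits have minimum degree at least $d+1$, so the conclusion of (F3) holds for every dependent set.

Part (a) of the next lemma is an infinitesimal version of an argument of Connelly [2]. The space $L(F)$ corresponds to the Gauss fibre of [7].

**Lemma 5.** Let $F$ be an edge set and let $L(F)=R_F(W(F)^d)$.

(a) $Z(F)\subseteq W(F)^d$, and $\dim L(F)=r(F)-ds(F)$.

(b) If $F$ is dependent, then $r(F)\ge ds(F)+D$. If equality holds, every vector in $L(F)$ has the form $(Q(p_u-p_v))_{uv\in F}$ for a quadratic form $Q$.

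(c) Let $X$ be the set of vertices $v$ such that $\Omega_{vv}\ne0$ for some $\omega\in S(F)$. Then $r(F)\ge(d+1)s(F)-|X|$.

*Proof.* We first show:
$$\text{if } c=R_Fy \text{ has rational entries, then } y\in W(F)^d. \tag{2}$$
By genericity, the augmented matrix $[R_F(p')\mid c]$ has rank at most $r(F)$ for every $p'$, and $R_F(p')$ has rank exactly $r(F)$ for $p'$ near $p$. So near $p$ the stress spaces vary smoothly and are orthogonal to $c$.

Given $\omega\in S(F)$ and $z\in(\mathbb R^V)^d$, choose a smooth family $\omega(t)$ of stresses at $p+tz$ with $\omega(0)=\omega$. Differentiating at $0$ gives $\Omega z=-\dot\Omega p$. By (1),
$$\langle\Omega y,z\rangle=-\langle\dot\Omega p,y\rangle=-\langle\dot\omega,c\rangle=0.$$
Since $z$ is arbitrary, (2) follows.

(a) The inclusion is the case $c=0$. Hence $\dim L(F)=d(n-s(F))-(dn-r(F))$.

(b) For a symmetric $d\times d$ matrix $M$, the map $y_v=Mp_v$ lies in $\mathcal A^d$, and $(R_Fy)_{uv}=(p_u-p_v)^TM(p_u-p_v)$. By (F3) these vectors form a $D$-dimensional subspace of $L(F)$.

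(c) Let $\chi_v\in\mathbb R^F$ be the indicator vector of the edges at $v$. Then $\langle\omega,\chi_v\rangle=\Omega_{vv}$. For $v\notin X$ it follows that $\chi_v$ lies in $S(F)^\perp=\operatorname{im}R_F$, and hence in $L(F)$ by (2).

Suppose the graph $(V,F)$ has $h$ connected components. A relation $\sum\alpha_v\chi_v=0$ is determined by one coefficient in each component, so the $\chi_v$ span a space of dimension at least $n-h$. The indicator function of each component lies in $W(F)$, so $n-h\ge s(F)$. Hence $\dim L(F)\ge s(F)-|X|$, and (a) finishes the proof. ∎

The following lemma is from [3]. We include its short proof.

**Lemma 6.** If $(V,E)$ is $d$-stress-independent, then $k(F)\le s(F)$ for all $F\subseteq E$.

*Proof.* Suppose $\omega\in S(F)$ and $\omega_e\neq0$. Then $S(E)=S(E-e)+\mathbb R\omega$, so stress-independence gives $W(E-e)\not\subseteq\ker\Omega$. Hence $W(F-e)\not\subseteq\ker\Omega$. Deleting $e$ from $F$ therefore lowers $k$ by one and $s$ by at least one. Now use induction. ∎

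## 3. Series classes

Let $G=(V,E)$ be $d$-stress-independent, and write $S=S(E)$ and $W=W(E)$. Two non-bridges $e,f$ are *in series* if the functionals $\omega\mapsto\omega_e$ and $\omega\mapsto\omega_f$ on $S$ are proportional. Let $F_1,\dots,F_t$ be the equivalence classes.

Choose $e_i\in F_i$ and put $\lambda_i(\omega)=\omega_{e_i}$. The $\lambda_i$ are nonzero and pairwise non-proportional. The support of a stress $\omega$ is the union of the classes with $\lambda_i(\omega)\ne0$. In particular, $\ker\lambda_i=S(E-e_i)=S(E-F_i)$. Put
$$W_i=W(E-F_i),\qquad a_i=\dim(W_i/W).$$
Stress-independence says that $a_i\ge1$.

For $q\in W_i$, the linear map $\omega\mapsto\Omega q$ vanishes on $\ker\lambda_i$. So there is a linear map $\Phi_i:W_i\to\mathbb R^V$, with kernel $W$, such that
$$\Omega q=\lambda_i(\omega)\,\Phi_iq\qquad(\omega\in S,\ q\in W_i). \tag{3}$$

**Lemma 7.** If $i\ne j$, $q\in W_i$ and $q'\in W_j$, then $\langle\Omega q,q'\rangle=0$ for every $\omega\in S$.

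*Proof.* Symmetry of $\Omega$ and (3) give
$$\lambda_i(\omega)\langle\Phi_iq,q'\rangle=\lambda_j(\omega)\langle q,\Phi_jq'\rangle\qquad(\omega\in S).$$
Since $\lambda_i$ and $\lambda_j$ are linearly independent, both inner products vanish. ∎

## 4. Minimally globally rigid graphs

The following lemma is used only for part (b) of Theorem 1.

**Lemma 8.** Let $Q:\mathbb R^d\to\mathbb R^d$ be a homogeneous quadratic map. Suppose $Q(x)\in\mathbb Rx$ for $D+d$ vectors $x$ whose coordinates are jointly algebraically independent over $\mathbb Q$. Then $Q(x)=\ell(x)x$ for a linear form $\ell$.

*Proof.* The conditions $Q(x)\wedge x=0$ are linear in $Q$, and their coefficients are integer polynomials in the chosen vectors. The maps $\ell(x)x$ always satisfy them. So it suffices to find one choice of $D+d$ vectors admitting no other solution.

Take the standard basis vectors $\mathbf e_i$, the sums $\mathbf e_i+\mathbf e_j$ for $i<j$, and a basis of vectors with no zero coordinate. After subtracting a map $\ell(x)x$, we may assume $Q(\mathbf e_i)=0$ for all $i$. Write $Q(\mathbf e_i+\mathbf e_j)=M_{ij}(\mathbf e_i+\mathbf e_j)$, where $M$ is symmetric with zero diagonal. Then $Q(x)_i=x_i(Mx)_i$.

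For each of the last $d$ vectors, $Mx$ is therefore a constant vector. These vectors form a basis, so every column of $M$ is constant. As the diagonal is zero, $M=0$. ∎

**Proof of Theorem 1.** By (F1) and (F2), $G$ is $d$-stress-independent, $W=\mathcal A$, $r(E)=dn-D$, and the classes $F_i$ partition $E$. Since $G$ has no bridges and is not a circuit, $k(E)\ge2$.

*Step 1: the size of a class.* We have $k(E-F_i)=k(E)-1\ge1$. Thus $E-F_i$ is dependent, with
$$r(E-F_i)=dn-D-|F_i|+1,\qquad s(E-F_i)=n-d-1-a_i.$$
Lemma 5(b) and $2D=d(d+1)$ give
$$|F_i|\le da_i+1\le(d+1)a_i. \tag{4}$$

*Step 2: independence of the spaces $W_i/\mathcal A$.* Every stress matrix induces a map $\mathbb R^V/\mathcal A\to\mathcal A^\perp$. By (F1), the matrix $\Omega_0$ of some stress $\omega_0$ induces an isomorphism. By (3), $\lambda_i(\omega_0)\ne0$, and $\Omega_0^{-1}\Omega$ acts on $W_i/\mathcal A$ as the scalar $\lambda_i(\omega)/\lambda_i(\omega_0)$.

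For a suitable $\omega$ these $t$ scalars are distinct. Hence the sum of the spaces $W_i/\mathcal A$ is direct. Using (4), every stress $\omega$ now satisfies
$$\operatorname{rank}\Omega\ \ge\sum_{i:\lambda_i(\omega)\ne0}a_i\ \ge\ \frac{|\operatorname{supp}\omega|}{d+1}. \tag{5}$$

*Step 3: part (a).* We may assume $H$ is dependent. Let $F$ be the set of non-bridges of $H$. It is the support of a general stress of $H$, and $k(F)=|E(H)|-r(H)$. By (5) and Lemma 5(b),
$$(d+1)s(F)\ge|F|=r(F)+k(F)\ge ds(F)+D+k(F).$$
Hence $k(F)\le s(F)-D\le|V(H)|-N$. Taking $H=G$ gives the remaining assertions of (a).

*Step 4: part (b).* Call $F_i$ *tight* if $a_i=1$ and $|F_i|=d+1$. We claim that a tight class is the set of all edges at some vertex.

Put $F=E-F_i$ and write $W(F)=\mathcal A\oplus\mathbb Rq$. Equality holds in Lemma 5(b) for $F$. Apply its last assertion to the $d$ elements of $W(F)^d$ that have one coordinate equal to $q$ and the others zero. This gives a homogeneous quadratic map $Q$ with
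$$Q(p_u-p_v)=(q_u-q_v)(p_u-p_v)\qquad(uv\in F).$$
The set $F$ contains a circuit. This circuit is a connected graph, and it has at least $N+1$ vertices by (a). The edge vectors of a spanning tree of it are at least $N>D+d$ jointly generic vectors. Lemma 8 gives $Q(x)=\ell(x)x$.

So $v\mapsto q_v-\ell(p_v)$ is constant on each connected component of $(V,F)$. It is not constant on $V$, since $q\notin\mathcal A$. Hence $(V,F)$ is disconnected.

The space $W(F)$ has dimension $d+2$ and contains all functions that are affine on each component. A component containing a circuit contributes $d+1$ dimensions of such functions. Any other component with at least two vertices would contribute at least two more. Therefore $(V,F)$ has an isolated vertex $v$. Its degree in $G$ is at least $d+1$, so its edges are exactly $F_i$. This proves the claim.

The classes are disjoint, so the vertices obtained from tight classes are distinct and pairwise nonadjacent. To count them, write
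$$g=(d+1)\Big(n-d-1-\sum_i a_i\Big)+\sum_i\big((d+1)a_i-|F_i|\big).$$
The first bracket is nonnegative by Step 2. By (4), each class that is not tight contributes at least $\max\{1,a_i-1\}\ge a_i/2$ to the last sum. So at least $n-d-1-2g$ classes are tight.

If $g=0$, we obtain $n-d-1$ pairwise nonadjacent vertices, each joined to all of the other $d+1$ vertices. These edges account for all of $E$. ∎

## 5. Stress-independent graphs

In general there need not be a stress with kernel $W$, so Step 2 above is unavailable. The following estimate replaces it.

**Proposition 9.** Let $G=(V,E)$ be $d$-stress-independent. Put $k=k(E)$ and $\delta=s(E)-k$. If $\delta<D$, then
$$|E|\ge(d+2)k-4(d+1)\delta.$$

*Proof.* Use the notation of Section 3. Let $I$ be the set of indices $i$ for which some $q_i\in W_i$ has $\langle\Phi_iq_i,q_i\rangle\ne0$, and fix such vectors $q_i$. Put
$$E_1=\bigcup_{i\in I}F_i,\qquad E_0=\bigcup_{i\notin I}F_i,\qquad U=W+\sum_{i=1}^tW_i,$$
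$$\alpha=|I|-k(E_1),\qquad\beta=n-\dim U.$$
A stress on $E_1$ is determined by the values $\lambda_i(\omega)$ for $i\in I$, so $\alpha\ge0$.

*Claim 1: $\alpha+\beta\le\delta$.*

Choose a basis $(\lambda_j)_{j\in J}$ from among the functionals $\lambda_j$ with $j\notin I$. Their common kernel is $S(E_1)$, so $|J|=k-k(E_1)$. For $j\in J$ choose $q_j\in W_j\setminus W$.

Suppose $q=\sum_{i\in I\cup J}c_iq_i$ lies in $W$, so that $\Omega q=0$ for all $\omega\in S$. Pairing with $q_i$ and using Lemma 7 gives $c_i=0$ for $i\in I$. Then $\sum_{j\in J}c_j\lambda_j(\omega)\Phi_jq_j=0$ for all $\omega$. The $\lambda_j$ are independent and $\Phi_jq_j\neq0$, so every $c_j$ vanishes. Therefore
$$s(E)-\beta=\dim(U/W)\ge|I|+|J|=k+\alpha.$$

*Claim 2: $|E_1|\ge(d+2)|I|-(d+1)\alpha$.*

It suffices to show that at most $\alpha$ indices $i\in I$ have $|F_i|\le d+1$. Suppose there are $\alpha+1$ such indices. Only $k(E_1)-1$ other indices lie in $I$, so some nonzero $\omega\in S(E_1)$ vanishes on all their classes.

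The support $F$ of $\omega$ is a union of $m\le\alpha+1\le D$ classes, each of size at most $d+1$. By Lemma 7, the form $\Omega$ is diagonal and nonsingular on the corresponding $m$ vectors $q_i$. Hence $s(F)\ge m$. Lemma 5(b) gives
$$(d+1)m\ge|F|>r(F)\ge dm+D,$$
which contradicts $m\le D$.

*Claim 3: $|E_0|\ge(d+2)k(E_0)-4(d+1)\beta$.*

Let $\omega\in S(E_0)$. The form $\Omega$ vanishes on $W_i$ for $i\in I$, because $\lambda_i(\omega)=0$. It vanishes on $W_i$ for $i\notin I$ by the definition of $I$. By Lemma 7 it vanishes on $U$. Since $U$ has codimension $\beta$, we get $\operatorname{rank}\Omega\le2\beta$.

Let $X$ be the set in Lemma 5(c) for $F=E_0$. Choose $\omega\in S(E_0)$ with $\Omega_{vv}\ne0$ for all $v\in X$. Pairwise nonadjacent vertices of $X$ index a nonsingular diagonal submatrix of $\Omega$, so there are at most $2\beta$ of them.

By Lemma 6, a subgraph of $G$ with $h\ge1$ vertices and edge set $F$ has $|F|\le r(F)+s(F)<(d+1)h$. So every subgraph has a vertex of degree at most $2d+1$, and $G$ is $(2d+2)$-colourable. Hence $|X|\le4(d+1)\beta$. Lemmas 5(c) and 6 give
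$$|E_0|=r(E_0)+k(E_0)\ge(d+2)k(E_0)-|X|,$$
which proves the claim.

Finally, $k(E_0)\ge k-|I|$. Adding Claims 2 and 3 and applying Claim 1 proves the proposition. ∎

**Proof of Theorem 2.** The graph $K_{d+1,n-d-1}$ attains equality. So it suffices to show that $k=k(E)\ge n-N$ forces $G=K_{d+1,n-d-1}$. Put $\delta=s(E)-k$.

Suppose $\delta<D$. Proposition 9 gives
$$dn\ge r(E)=|E|-k\ge(d+1)(k-4\delta)>(d+1)(n-N-4D).$$
Hence $n<(d+1)(N+4D)=\frac12(d+1)^2(5d+2)$, contrary to the hypothesis.

Thus $\delta\ge D$, and $s(E)\ge n-N+D=n-d-1$. It follows that $W(E)=\mathcal A$, so $G$ is globally $d$-rigid by (F1). It has no bridges by (F2). Stress-independence and (F1) then show that it is minimally globally $d$-rigid. Since $k\ge2$, it is not a circuit. As $|E|=dn-D+k\ge(d+1)(n-d-1)$, Theorem 1 gives $G=K_{d+1,n-d-1}$. ∎

## 6. Stress-linked pairs and matroid components

**Proof of Theorem 3.** We may assume that $e=uv$ is not an edge of $G=(V,E)$. Fix $\omega\in S(E+e)$ with $\omega_e=1$. The restriction of $\omega$ to $E$ is not a stress. So there is an $\mathcal R_d$-component $E_1$ of $G$ such that $\omega|_{E_1}$ is not a stress. Put $E_2=E-E_1$.

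The row spaces of $R_{E_1}$ and $R_{E_2}$ intersect trivially. Hence, at every generic configuration,
$$Z(E_1)+Z(E_2)=(\mathbb R^V)^d,\qquad W(E)=W(E_1)\cap W(E_2).$$
Together with Lemma 5(a), this shows that every $y\in W(E_1)^d$ can be written as
$$y=y'+y'',\qquad y'\in Z(E_1),\quad y''\in Z(E_2)\cap W(E)^d. \tag{6}$$

*Step 1: a differential identity.* Let $p(t)$ be a smooth curve of configurations. Let $\omega(t)$ be a smooth family of stresses of $(G+e,p(t))$ with $\omega_e(t)=1$. We claim that whenever $p(t)$ is generic,
$$\sum_{ij\in E_1}\dot\omega_{ij}(t)\,\|p_i(t)-p_j(t)\|^2=0. \tag{7}$$
Work at such a $t$ and apply (6) to $y=p(t)$. Since $\dot\omega_e=0$, the left side of (7) equals
$$\langle\dot\omega,R_{E+e}y''\rangle=\langle\dot\Omega p,y''\rangle=-\langle\dot p,\Omega y''\rangle.$$
This vanishes because $W(E)=W(E+e)$.

*Step 2: $\omega|_{E_1}$ is in equilibrium away from $u$ and $v$.* We use the classical projective invariance of stresses. Let $\xi\in\mathbb R^V$ be one of the $d$ coordinates of $p$, and put
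$$\mu_i=1+t\xi_i,\qquad p_i(t)=\frac{p_i}{\mu_i},\qquad\omega_{ij}(t)=\frac{\mu_i\mu_j}{\mu_u\mu_v}\,\omega_{ij}.$$
Then $\omega_e(t)=1$. Also $\omega(t)$ is a stress at $p(t)$, because
$$\sum_j\omega_{ij}(\mu_jp_i-\mu_ip_j)=p_i\sum_j\omega_{ij}(\mu_j-\mu_i)+\mu_i\sum_j\omega_{ij}(p_i-p_j)=0.$$
For rational $t$, the map $p\mapsto p(t)$ is birational over $\mathbb Q$, with inverse given by $-t$. So $p(t)$ is generic, and (7) gives
$$\sum_{ij\in E_1}\omega_{ij}\,\mu_i\mu_j\left(\frac{\xi_i}{\mu_i}+\frac{\xi_j}{\mu_j}-\frac{\xi_u}{\mu_u}-\frac{\xi_v}{\mu_v}\right)\left\|\frac{p_i}{\mu_i}-\frac{p_j}{\mu_j}\right\|^2=0.$$
This holds for all rational $t$, so it is an identity of rational functions of $t$.

Fix $w\notin\{u,v\}$. Multiply the identity by $\mu_w^2$ and let $t\to-1/\xi_w$. For $j\ne w$, $\mu_j$ tends to $(\xi_w-\xi_j)/\xi_w\neq0$. Only the edges at $w$ survive, and we obtain
$$\|p_w\|^2\sum_{j:\,wj\in E_1}\omega_{wj}(\xi_w-\xi_j)=0.$$
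This holds for each coordinate $\xi$, so $\omega|_{E_1}$ is in equilibrium at $w$.

*Step 3: conclusion.* Let $\Omega_1$ be the matrix of $\omega|_{E_1}$, and put $f=\Omega_1p$. Then $f$ is nonzero and supported on $\{u,v\}$. Moreover, $\sum_if_i=0$ and the matrix $\sum_if_ip_i^T$ is symmetric. Therefore $f_u=-f_v$ is a nonzero multiple of $p_u-p_v$. This says that the row of $e$ lies in the row space of $R_{E_1}$, so $r(E_1+e)=r(E_1)$.

It follows that $Z(E_1)=Z(E_1+e)\subseteq W(E_1+e)^d$. Also $W(E)=W(E+e)\subseteq W(E_1+e)$. Now (6) gives $W(E_1)=W(E_1+e)$. Thus $\{u,v\}$ is $d$-stress-linked in the component $E_1$.

For the second assertion, suppose an edge $e$ of a graph $G$ is $d$-stress-linked in $G-e$. By the first assertion, $e$ is spanned by an $\mathcal R_d$-component $E_1$ of $G-e$. Then $E_1+e$ is a nontrivial $\mathcal R_d$-component of $G$ that is not minimally $\mathcal R_d$-connected. ∎

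## 7. Lower bounds on the threshold

The next lemma is a variant of a computation of Bolker and Roth [1].

**Lemma 10.** Let $A,B$ be disjoint vertex sets with $|A|=d+2\le|B|$. Let $M$ be a set of edges inside $A$ covering at most $d+1$ vertices, and suppose $|A|+|B|+|M|\le N$. Let $x$ be a nonzero affine dependence of $p(A)$. Then the stresses of $K_{A,B}\cup M$ are exactly the vectors that vanish on $M$ and have $\omega_{ab}=x_ay_b$, where $y$ is an affine dependence of $p(B)$.

*Proof.* Such vectors are clearly stresses. Conversely, put $\hat p_v=(p_v,1)$, and let $P_A,P_B$ be the matrices with these rows. Every stress satisfies
$$\Omega_{AA}P_A+\Omega_{AB}P_B=0,\qquad\Omega_{AB}^TP_A+\Omega_{BB}P_B=0.$$
Hence $P_A^T\Omega_{AA}P_A=P_B^T\Omega_{BB}P_B$. This is a linear relation among the matrices $\hat p_v\hat p_v^T$ for $v\in A\cup B$ and $\hat p_a\hat p_{a'}^T+\hat p_{a'}\hat p_a^T$ for $aa'\in M$.

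These matrices are linearly independent. Those involving only vertices covered by $M$ are independent because the corresponding vectors $\hat p_v$ are. The remaining generic points can be added one at a time, since the matrices $\hat z\hat z^T$ with $z\in\mathbb R^d$ span a space of dimension $N$.

So $\Omega_{AA}=0$ and $\Omega_{BB}=0$. The columns and rows of $\Omega_{AB}$ are then affine dependences of $p(A)$ and $p(B)$ respectively, and $x$ is unique up to scale. ∎

In this range $K_{A,B}$ has $k=|B|-d-1$. Any two of its edges lie in a copy of $K_{d+2,d+2}$, which is a circuit. The edges at each vertex of $B$ are in series, so deleting any edge creates a bridge. Thus $K_{A,B}$ is minimally $\mathcal R_d$-connected.

**Proof of Theorem 4(a).** Take $j=\lfloor(N-1)/(2d+3)\rfloor$ disjoint copies of $K_{d+2,N-d-2}$, and add rank-increasing edges until the graph is $d$-rigid. The added edges are bridges, so the graph is $d$-stress-independent by Theorem 3. It has $n=jN$ vertices and $k=n-j(2d+3)>n-N$. Hence it has $dn-D+k>(d+1)(n-d-1)$ edges. ∎

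**Proof of Theorem 4(b).** For $i=1,2$ let $G_i=K_{A_i,B_i}$ with $|A_i|=d+2$. Let $G_1$ have $N-3$ vertices and $G_2$ have $N-6$. Let their common vertices be exactly $T=\{a,b,c_1,c_2,c_3\}$, where
$$a\in A_1\cap B_2,\qquad b\in B_1\cap A_2,\qquad c_1,c_2,c_3\in A_1\cap A_2.$$
Their only common edge is $ab$. Put $G=(G_1\cup G_2)-ab$. It has $n=2N-14$ vertices, and its number of edges is
$$(d+2)(2N-2d-13)-2=(d+1)(n-d-1)+2d-11.$$

We claim that every stress $\omega$ of $G_1\cup G_2$ is a sum of stresses of $G_1$ and $G_2$. Write $\omega=\omega_1+\omega_2$ with $\omega_i$ supported on $G_i$. The load $\Omega_1p=-\Omega_2p$ is supported on $T$ and orthogonal to the trivial motions. The complete graph on $T$ is infinitesimally rigid, so some weighting $\eta$ of its edges has the same load. Then $\omega_1-\eta$ and $\omega_2+\eta$ are stresses.

Apply Lemma 10 to $G_2$, with $M$ the six edges on $\{b,c_1,c_2,c_3\}$. It shows that $\eta$ vanishes on these edges. Next apply it to $G_1$, with $M=\{ac_1,ac_2,ac_3\}$. It shows that $\eta$ vanishes on these as well. So $\eta$ is supported on $ab$, and the claim follows.

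Consequently, if $C_i$ is a circuit of $G_i$ through $ab$ for $i=1,2$, then $(C_1\cup C_2)-ab$ is a circuit of $G$. Since both $G_i$ are $\mathcal R_d$-connected, so is $G$.

The claim also shows that the edges of $G_i-ab$ at any vertex of $B_i$ are in series in $G$. There are at least $d+1$ of them, so deleting any edge of $G$ creates a bridge. Hence $G$ is minimally $\mathcal R_d$-connected. ∎

**Remark.** For $n\ge N+1$, the graph $K_{d+1,n-d-1}$ is globally $d$-rigid, and hence redundantly $d$-rigid [8] and $\mathcal R_d$-connected [4]. It is minimal for both properties, since every edge meets a vertex of degree $d+1$. So for $n\ge\frac52(d+1)^3$, Theorems 2 and 3 show that it is the unique extremal graph in these two classes as well.
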